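\documentclass[english]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\oW}{\overline{W}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[Spike Timing in the Mean-Field Limit]{Stochastic Models of Plastic Neural Networks:\\ Spike Timing in the Mean-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a recurrent network of $N$ spiking neurons with mean-field coupling, the correlation of two spike trains is of order $1/N$. It disappears in the usual limit, although it is the quantity that Spike-Timing Dependent Plasticity (STDP) measures.

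We consider a network of nonlinear Hawkes neurons whose $N(N{-}1)$ bounded synapses follow a balanced pair-based rule, with a general STDP curve and a learning rate $\eps$. We prove that when $N{\to}\infty$ and $\eps{\to}0$, with no relation between them, the pairs of reciprocal weights behave on the timescale $N/(\eps(1{+}\eps N))$ as independent reflected diffusions of McKean--Vlasov type. Their drift retains the spike correlations carried by all paths of the network, and $\eps N$ acts as a temperature. The slow-learning equations and the Fokker--Planck equations of the physics literature are two cases of this limit.

At high temperature the approximation is uniform in time and gives the equilibrium distribution of the weights. For linear neurons with an antisymmetric curve this distribution is explicit and bimodal. If the curve is wider than the postsynaptic potential, there is an explicit critical temperature below which it is unstable and feedforward equilibria exist.
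\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Robert and Vignoud have built a probabilistic theory of STDP, the mechanism by which a synapse is modified according to the delays between the spikes of the two neurons that it connects. They prove in~\cite{RV1,RV2} that, when the updates are small, the weight of a single synapse follows a differential equation. Learning, however, takes place in networks, and the conclusion of~\cite{RV3} singles out large stochastic networks with plastic synapses as a challenge. That reference also describes the obstacle. In a mean-field limit the influence of one neuron on another is diluted, so that the pairings of spikes on which STDP relies are lost.

This paper establishes a limit theorem for large recurrent networks in which these pairings are kept. A simple instance of our model has three families of variables:
\begin{enumerate}
\item the membrane potential $X_i$ of neuron $i\in\{1,\ldots,N\}$, whose spikes form a point process $\cN_i$ with intensity $\beta(X_i(t{-}))$;
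\item a trace $Z_i$ of the recent spikes of this neuron;
\item the weight $W_{ij}$ of the synapse from $j$ to $i$.
\end{enumerate}
They evolve according to
\begin{equation}\label{simple}
\begin{cases}
\diff X_i(t)=\displaystyle -X_i(t)\diff t+\frac1N\sum_{j\ne i}W_{ij}(t{-})\,\cN_j(\diff t),\\
\diff Z_i(t)=-\gamma Z_i(t)\diff t+\cN_i(\diff t),\\[1mm]
\diff W_{ij}(t)=\eps\big(Z_j(t{-})\,\cN_i(\diff t)-Z_i(t{-})\,\cN_j(\diff t)\big),
\end{cases}
\end{equation}
each update being truncated so that $W_{ij}$ stays in $[0,1]$. A spike of $i$ at time $t$ and a spike of $j$ at time $u$ thus contribute $\eps\Phi(t{-}u)$ to $W_{ij}$, where $\Phi(t)=\operatorname{sgn}(t)e^{-\gamma|t|}$ is the \emph{STDP curve}. The question is which connectivity such a network builds, and how fast.

\subsection{Models of Plastic Networks in the Literature}
Three lines of work are relevant.
\begin{enumerate}
\item Slow-learning equations.\\
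Following Kempter, Gerstner and van Hemmen~\cite{KGH}, the updates are replaced by their mean value for frozen weights. This was applied to recurrent networks in~\cite{BGH}. The closest works are those of Ocker, Litwin-Kumar and Doiron~\cite{OLD}, who identified the balanced regime studied below, and of Ravid Tannenbaum and Burak~\cite{RB}, who wrote the drift as a series over paths of the network by using the covariance formulas of~\cite{Ha,PSCR}. The series~\eqref{F} is theirs. These papers take the separation of timescales as a hypothesis. It has been proved for one synapse~\cite{RV1,RV2} and for some networks of fixed size~\cite{GW,He}.
\item Fokker--Planck equations.\\
The weights of the inputs of one neuron are assumed to be independent diffusions~\cite{vRBT,RLS,CF}; see~\cite{SAKL} for a recent calculation of the coefficients. This accounts for the bimodal distributions seen in the simulations of Song, Miller and Abbott~\cite{SMA}. We know of no proof of this approximation for a large spiking network.
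\item Mean-field limits.\\
Helson, Tanr\'e and Veltz~\cite{HTV} identify a candidate limit for binary neurons whose synapses jump on the timescale of the spikes, and leave the convergence open. Limit theorems for adaptive networks are proved in~\cite{AM,CP,FZ}, and for matrices of reflected diffusions in~\cite{HOPST}; our asymptotic system has the same structure as in this last reference. To our knowledge, in these works either the weights move on the timescale of the nodes or their diffusive dynamics is part of the model. Correlations of order $1/N$ then play no role.
\end{enumerate}

\subsection*{The Timescales of a Large Network}
Let $r_i$ be the firing rate of neuron $i$. In one unit of time, chance coincidences move $W_{ij}$ by about $\eps r_ir_j\int\Phi$. Correlations move it by an amount of order $\eps/N$, and the randomness of the spikes adds a variance of order $\eps^2$. If $\int\Phi\neq0$ and nothing compensates for it, the first term dominates and spike timing is irrelevant, see~\cite{OLD}. We therefore study \emph{balanced} rules, for which this term vanishes up to order $\eps/N$. Timing then acts on the timescale $N/\eps$ and noise on the timescale $1/\eps^2$. The ratio of these two times is $\theta=\eps N$.

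\subsection*{Mathematical Difficulties}
\begin{enumerate}
\item {\sc Accuracy.}\\
When $\theta$ is of order $1$, the drift has to be computed with an error $o(1/N)$ over a time of order $N^2$. Linearizing the network leaves an error of order at least $1/N$, which is as large as the signal. We show that this error cannot be correlated with more than a few of the $N$ spike trains, because these are almost orthogonal over such a long time. The argument is pathwise and does not use the invariant distribution of the fast process.
\item {\sc Cancellations.}\\
The total variation of a weight over the relevant time tends to infinity, and the coefficients of the fast process depend on the weights. The large terms cancel only after a comparison with a moving average of the weight matrix.
\item {\sc Closure.}\\
There are about $N^2$ slow variables driven by only $N$ point processes, and the weight matrix does not concentrate entrywise. It does concentrate in operator norm, and all paths with at least two synapses are continuous for this norm.
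\end{enumerate}

\subsection{Contributions}
Section~\ref{sec:model} presents the model and the main result, Theorem~\ref{th:main}, which holds for all relative sizes of $\eps$ and $1/N$. Sections~\ref{sec:fast} and~\ref{sec:proof} contain its proof. The central step, Proposition~\ref{pr:learn}, is a closed equation for the weights with an explicit error bound.

Section~\ref{sec:equi} shows that, for $\theta$ large enough, the network forgets its initial weights and stays close to the unique equilibrium of the limit at all large times (Theorem~\ref{th:equi}). Section~\ref{sec:anti} is devoted to the model~\eqref{simple} with linear neurons. It gives the bimodal equilibrium and a phase transition in $\eps N$ toward feedforward connectivity (Theorem~\ref{th:phase}).

\section{A Scaling Approach for Networks}\label{sec:model}

\subsection{The Plastic Network}
Let $\mathcal P_1,\ldots,\mathcal P_N$ be independent Poisson processes with rate $1$ on $\R_+{\times}\R$. The spike trains are defined by $\cN_i(\diff t)=\mathcal P_i((0,\lambda_i(t)],\diff t)$, with
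\begin{equation}\label{X}
\lambda_i(t)=\beta_i(X_i(t)),\qquad X_i(t)=\frac1N\sum_j\int_{(-\infty,t)}h(t{-}u)W_{ij}(u{-})\,\cN_j(\diff u).
\end{equation}
Set $\Phi_\pm(t)=\Phi(\pm t)\mathbf 1_{\{t>0\}}$ and $Z_i^\pm(t)=\int_{(-\infty,t)}\Phi_\pm(t{-}u)\,\cN_i(\diff u)$. For $i\ne j$ and $t>0$, the cumulated update of the synapse from $j$ to $i$ is given by $U_{ij}(0)=0$ and
\begin{multline}\label{U}
\diff U_{ij}(t)=\Big[Z_j^+(t)+\frac{a_+(W_{ij}(t{-}))+f_+(W_{ij}(t{-}))Z_j^+(t)}{N}\Big]\cN_i(\diff t)\\
+\Big[Z_i^-(t)+\frac{a_-(W_{ij}(t{-}))+f_-(W_{ij}(t{-}))Z_i^-(t)}{N}\Big]\cN_j(\diff t).
\end{multline}
The functions $a_\pm$ describe updates due to single spikes, and $f_\pm$ a weight-dependent imbalance between potentiation and depression. The weight $W_{ij}$ lives in an interval $K_{ij}$. At a jump of $U_{ij}$, it moves to the point of $K_{ij}$ closest to $W_{ij}(t{-})+\eps\Delta U_{ij}(t)$.

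Equivalently, $W_{ij}=\Gamma_{ij}(W_{ij}(0)+\eps U_{ij})$, where $\Gamma_{ij}$ is the Skorokhod reflection map on $K_{ij}$. This map can be restarted at any time from its current value, and
\begin{equation}\label{Sk}
\sup_{[0,t]}|\Gamma_{ij}(\psi)-\Gamma_{ij}(\psi')|\le 2\sup_{[0,t]}|\psi-\psi'|
\end{equation}
for c\`adl\`ag paths $\psi$, $\psi'$. See~\cite{KLRS}.

\medskip\noindent{\bf Assumptions A}
\begin{enumerate}
\item {\sc Activation Functions.} The functions $\beta_i$ are differentiable on $\R$, with $\beta_i\ge c_\beta>0$, $\beta_i(0)\le C_\beta$ and $|\beta_i'|\le\ell$, and $\beta_i'$ is $C_\beta$-Lipschitz.
\item {\sc Kernels.} The Borel functions $h$ on $\R_+$ and $\Phi$ on $\R$ are bounded and decay exponentially fast, and $\rho=\ell\|h\|_1<1$.
\item {\sc Balance.} One has $\|\Phi\|_2>0$ and $\int_\R\Phi=0$. We write $A=\int\Phi_+=-\int\Phi_-$. The functions $a_\pm$ and $f_\pm$ are Lipschitz on $[-1,1]$.
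\item {\sc Architecture.} Each $K_{ij}$ is a nonempty closed subinterval of $[-1,1]$, and $K_{ii}=\{0\}$.
\end{enumerate}
A synapse may thus be excitatory, inhibitory, frozen or absent. No Markov property and no exchangeability are assumed.

A \emph{constant} depends only on $c_\beta$, $C_\beta$, $\ell$, $h$, $\Phi$, $a_\pm$, $f_\pm$, and on the time horizon $T$ when there is one. The letters $C$ and $c$ denote positive constants that may change from line to line.

The matrix $W(0)\in\prod K_{ij}$ is independent of $(\mathcal P_i)$, and $\cF_t$ is generated by $W(0)$ and the Poisson points up to time $t$. Plasticity is switched on at time $0$: for $t\le0$ we set $W(t)=W(0)$, and the spike trains are stationary given $W(0)$.

\begin{proposition}\label{pr:exist}
The network is well defined on $\R$ and, for each $p\ge1$, $\E[\lambda_i(t)^p]$ is bounded by a constant depending on $p$.
\end{proposition}
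\begin{proof}
A Hawkes network with Lipschitz activations has a stationary version if the matrix of the products of Lipschitz constants and $L^1$-norms of kernels has spectral radius less than $1$. It is obtained from $(\mathcal P_i)$ by Picard iteration, see Theorem~7 of~\cite{BM}. Since $\rho<1$, this defines the network on $\R_-$. It also defines on $\R$ a linear network $(\cN_i^*)$ with common intensity
\[
\lambda^*(t)=C_\beta+\frac\ell N\sum_j\int_{(-\infty,t)}|h(t{-}u)|\,\cN_j^*(\diff u).
\]
Induction on the iterates gives $\cN_i\le\cN_i^*$ on $\R_-$. On $\R_+$ one examines the points of $(\cN_i^*)$ in increasing order. This constructs the network and shows that $\lambda_i\le\lambda^*$.

The process $\sum_j\cN_j^*$ is a Poisson cluster process~\cite{HO}. Its clusters arrive at rate $NC_\beta$, and their size $\mathsf Z$ is the total progeny of a Galton--Watson tree with Poisson($\rho$) offspring, which has all moments. The $p$th cumulant of $\lambda^*(t)-C_\beta$ is therefore at most $C_\beta N^{1-p}\ell^p\|h\|_\infty^{p-1}\|h\|_1\E[\mathsf Z^p]$.
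\end{proof}

\subsection{The Asymptotic System}
For $x\in\R^N$ and an $N{\times}N$ matrix $w$, we use the normalized norms
\[
|x|_2^2=\frac1N\sum_ix_i^2,\qquad |w|_2=\frac{\|w\|_F}N,\qquad |w|_\op=\frac{\|w\|}{N}\le|w|_2,
\]
where $\|\cdot\|_F$ is the Frobenius norm and $\|\cdot\|$ the spectral norm.

Let $w\in[-1,1]^{N\times N}$ and $\bar h=\int h$. Since $\rho<1$, the equations
\[
x_i=\frac{\bar h}N\sum_jw_{ij}\beta_j(x_j),\qquad 1\le i\le N,
\]
have a unique solution $x(w)$. Define the rates $r_i(w)=\beta_i(x_i(w))$, the gains $g_i(w)=\beta_i'(x_i(w))$, and the matrices $D=\operatorname{diag}(r_i)$ and $Q=(g_iw_{ij}/N)$. The contribution of spike timing to the drift is the matrix
\begin{equation}\label{F}
F(w)=N\!\!\sum_{n+n'\ge1}\!\!\kappa_{n,n'}\,Q^nD(Q^\top)^{n'},\qquad
\kappa_{n,n'}=\iint\Phi(s{-}s')\,h^{*n}(\diff s)\,h^{*n'}(\diff s'),
\end{equation}
where $n,n'\ge0$, convolution powers are seen as measures, and $h^{*0}$ is the Dirac mass at $0$. The term $(n,n')$ of $F_{ij}$ describes a spike that reaches $i$ through $n$ synapses and $j$ through $n'$ synapses. Let $H(w)$ be the same sum restricted to $n+n'\ge2$. With $r$ and $g$ evaluated at $w$, set $\sigma_{ij}(w)=\sqrt{r_ir_j}$ and
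\begin{multline}\label{b}
b_{ij}(v,v';w)=\kappa_{1,0}\,g_ir_j\,v+\kappa_{0,1}\,g_jr_i\,v'+H_{ij}(w)\\
+a_+(v)r_i+a_-(v)r_j+A\big(f_+(v)-f_-(v)\big)r_ir_j .
\end{multline}
For $(v,v')=(w_{ij},w_{ji})$, the first line of the right-hand side is $F_{ij}(w)$.

We also need the response kernel $R(t;w)=\sum_{n\ge1}h^{*n}(t)Q^n$, $t>0$. It satisfies $R=hQ+h*(QR)$, and
\begin{equation}\label{FR}
\frac{F_{ij}}N=r_j\int\Phi_+R_{ij}+r_i\int\Phi_-R_{ji}+\sum_kr_k\iint\Phi(s{-}s')R_{ik}(s)R_{jk}(s')\diff s\diff s'.
\end{equation}

\begin{lemma}\label{le:static}
The quantities $x_i$, $r_i$, $g_i$, $H_{ij}$ are bounded by a constant, and $|R_{ij}(t;w)|\le Ce^{-ct}/N$. Moreover,
\begin{gather}
|x_i(w)-x_i(w')|\le\frac CN\sum_j|w_{ij}-w_{ij}'|+\frac C{N^2}\sum_{k,l}|w_{kl}-w_{kl}'|,\label{Lip1}\\
|r(w)-r(w')|_2+|g(w)-g(w')|_2+|H(w)-H(w')|_2\le C|w-w'|_\op.\label{Lip2}
\end{gather}
\end{lemma}
\begin{proof}
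One has $\max|x_i|\le\|h\|_1C_\beta+\rho\max|x_i|$, $|(Q^n)_{ij}|\le\ell^n/N$ for $n\ge1$, and $|\kappa_{n,n'}|\le\|\Phi\|_\infty\|h\|_1^{n+n'}$. This gives the first bounds. For $R$, choose $c$ such that $h_c(t)=e^{ct}|h(t)|$ is bounded and $\ell\|h_c\|_1<1$, and note that $e^{ct}|h^{*n}(t)|\le\|h_c\|_\infty\|h_c\|_1^{n-1}$.

With primes for the quantities associated to $w'$,
\[
x-x'=\frac{\bar h}N(w-w')r+\frac{\bar h}Nw'(r-r'),
\]
and each coordinate of the last term is at most $(\rho/N)\sum_j|x_j-x'_j|$ in absolute value. This gives Relation~\eqref{Lip1} and $|x-x'|_2\le C|w-w'|_\op$, hence the bounds for $r$ and $g$.

Finally, $\|Q\|\le\|Q\|_F\le\ell$, $\|Q-Q'\|\le|g-g'|_2+\ell|w-w'|_\op$, and the product of $D-D'$ with one of the matrices $Q$, $Q'$ or their transposes, on either side, has Frobenius norm at most $\ell|r-r'|_2$. Change the factors of $Q^nD(Q^\top)^{n'}$ one at a time. When $n+n'\ge2$, a factor $Q-Q'$ can be measured in spectral norm, since another factor is left to carry the Frobenius norm. The total change has Frobenius norm at most $C(n{+}n'{+}1)\ell^{n+n'-1}|w-w'|_\op$, and the resulting series converges because $\rho<1$.
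\end{proof}

The scaling parameters are
\[
\theta=\eps N,\qquad\alpha=\frac1{1+\theta},\qquad\eta=\eps+\frac1N,\qquad\cT=\frac1{\eps\eta}=\frac{N}{\eps(1+\eps N)}.
\]
They satisfy $\eps\cT/N=\alpha$ and $\eps^2\cT=1-\alpha$. Let $(B_{ij},i\ne j)$ be Brownian motions with $\langle B_{ij},B_{kl}\rangle(\tau)=\Sigma_{ij,kl}\,\tau$, where
\[
\Sigma_{ij,ij}=\int_\R\Phi(t)^2\diff t,\qquad\Sigma_{ij,ji}=\int_\R\Phi(t)\Phi(-t)\diff t,
\]
and $\Sigma_{ij,kl}=0$ if $\{i,j\}\ne\{k,l\}$.

\begin{definition}[Asymptotic System]
Let the pairs $(V_{ij}(0),V_{ji}(0))\in K_{ij}{\times}K_{ji}$, $i<j$, be independent of each other and of $B$. The asymptotic system is, for $i\ne j$,
\begin{equation}\label{V}
\begin{cases}
\displaystyle V_{ij}=\Gamma_{ij}\Big(V_{ij}(0)+\alpha\int_0^\cdot b_{ij}(V_{ij},V_{ji};m)\diff\tau+\sqrt{1-\alpha}\int_0^\cdot\sigma_{ij}(m)\diff B_{ij}\Big),\\[2mm]
m_{ij}(\tau)=\E[V_{ij}(\tau)].
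\end{cases}
\end{equation}
We set $V_{ii}=0$. The diagonal of $m$ is an arbitrary fixed vector of $[-1,1]^N$.
\end{definition}
The matrix $m(\tau)$ is deterministic, so the pairs $(V_{ij},V_{ji})$ are independent planar reflected diffusions. The diagonal of $m$ has norm $|\cdot|_\op$ at most $1/N$. It is left free only to simplify the formulas of Section~\ref{sec:anti}.

\begin{proposition}\label{pr:V}
The system~\eqref{V} has a unique solution, and $|m_{ij}(\tau)-m_{ij}(\tau')|\le C|\tau-\tau'|^{1/2}$ on $[0,T]$.
\end{proposition}
\begin{proof}
Fix a continuous function $m$ with values in $[-1,1]^{N\times N}$. In the two equations of a pair, replace the initial point by $v$ and the noise terms by a c\`adl\`ag path $\psi$ in $\R^2$ starting from $0$. By Relation~\eqref{Sk} and Gr\"onwall's inequality there is a unique solution $\mathcal S^m_{ij}(v,\psi)$, and $\mathcal S^m_{ij}$ is $C$-Lipschitz for the uniform norm on $[0,T]$. If $V$ and $V'$ are obtained in this way from $m$ and $m'$, with the corresponding Brownian integrals, Relation~\eqref{Lip2} and Doob's inequality give
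\[
\E|V(\tau)-V'(\tau)|_2^2\le C\int_0^\tau|m-m'|_2^2 .
\]
The iterates of $m\mapsto\E[V]$, with the diagonal kept fixed, therefore converge to a unique fixed point. The H\"older bound follows from Relation~\eqref{Sk}, the coefficients being bounded.
\end{proof}

\subsection{The Averaging Principle}
For a set $I$ of neurons and a matrix process $V$, let $V_I=(V_{ij},\,i\ne j\in I)$. The distance between the laws of two processes is
\[
d_T(Y,Y')=\inf\E\Big[1\wedge\sup_{\tau\le T}|Y(\tau)-Y'(\tau)|\Big],
\]
the infimum being over all couplings. The analogous distance for random vectors is denoted by $d$.

\begin{theorem}[Averaging Principle for Networks]\label{th:main}
Under Assumptions~A, for $T>0$ and $k\ge2$ there is a function $\varpi$, depending only on $T$, $k$ and the constants, such that $\varpi(\eta)\to0$ as $\eta\to0$ and the following holds for all $N\ge k$ and $\eps>0$.
\begin{enumerate}
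\item Let $\oW(\tau)=W(\cT\tau)$. If the pairs $(W_{ij}(0),W_{ji}(0))$, $i<j$, are independent and $(V,m)$ is the solution of~\eqref{V} with the same initial law, then
\begin{equation}\label{main}
\sup_{\tau\le T}\E\big|\oW(\tau)-m(\tau)\big|_\op+\binom Nk^{-1}\sum_{|I|=k}d_T\big(\oW_I,V_I\big)\le\varpi(\eta).
\end{equation}
\item For any law of $W(0)$ and any $t_0\ge0$, the same bound holds for $\oW(\tau)=W(t_0+\cT\tau)$ and the solution of~\eqref{V} started from the matrix $W(t_0)$. In this case $m$ and the laws are taken conditionally on $\cF_{t_0}$, and $d_T$ is replaced by its expected value.
\end{enumerate}
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
\item {\sc Meaning.}\\
The first term of~\eqref{main} says that the average weight between any two macroscopic groups of neurons is asymptotically deterministic. So are the firing rates, by Relations~\eqref{Lip2} and~\eqref{conc}. The second term says that the synapses of a typical group of $k$ neurons are close to diffusions, which are independent except within reciprocal pairs.
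\item {\sc Populations.}\\
If the neurons are divided into finitely many classes and the data depend only on the classes, then~\eqref{V} reduces to one planar Fokker--Planck equation for each pair of classes.
\item {\sc Scope.}\\
The theorem does not cover a reset of the potential, nearest neighbor pairings, the case $\rho\ge1$, or rules in which an imbalance of order $1$ is compensated by single-spike terms. No rate is given for $\varpi$.
\end{enumerate}

\section{Estimates for the Fast Processes}\label{sec:fast}
We may assume that $\eta\le1$ and $T\ge1$, and we set $\delta=\eta^{1/8}$. For a random variable $Y$ and a number $a>0$, the notation $Y=O(a)$ means that $\|Y\|_{L^p}\le C_pa$ for every $p\ge1$, with constants $C_p$. Such bounds are thus uniform in $N$, $\eps$, indices and times. They can be multiplied, by H\"older's inequality, and summed or integrated, by Minkowski's inequality.

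Let $M_i(\diff t)=\cN_i(\diff t)-\lambda_i(t)\diff t$ and
\[
\phi_i^\pm(t)=\int_{(-\infty,t)}\Phi_\pm(t{-}u)\,M_i(\diff u).
\]
All integrals with respect to $M_i$ are pathwise Stieltjes integrals.

Two inequalities are used repeatedly. Let $\psi_k$ be predictable processes such that $\psi_k(u)=O(\omega_k(u))$, with $\omega_k$ deterministic. Since $\lambda_k(u)=O(1)$, Kunita's inequality for Poisson integrals (Theorem~4.4.23 of~\cite{App}) gives
\begin{equation}\label{K}
\sup_t\Big|\sum_k\int_{-\infty}^t\psi_k(u)M_k(\diff u)\Big|=O\bigg(\Big(\sum_k\int\omega_k(u)^2\diff u\Big)^{1/2}+\sup_{k,u}\omega_k(u)\bigg).
\end{equation}
In particular $\cN_i([t,t{+}1])$, $X_i(t)$, $Z_i^\pm(t)$ and $\phi_i^\pm(t)$ are $O(1)$. Next, let $\Psi$ be a process, not necessarily adapted, with $\sup_{[t-n,t]}|\Psi|=O(na)$ for all $n\ge1$. Cutting time into unit intervals gives
\begin{equation}\label{P}
\int_{-\infty}^te^{-c(t-u)}|\Psi(u)|\big(\cN_k(\diff u)+\lambda_k(u)\diff u\big)=O(a).
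\end{equation}

\subsection{Concentration of the Rates}
\begin{lemma}
For $s\le t$,
\begin{gather}
\sup_{s\le u\le t}|W_{ij}(u)-W_{ij}(s)|=O\big(\eps(1+t-s)\big),\label{crude}\\
X_i(t)=x_i(W(t))+O(\sqrt\eta),\qquad\lambda_i(t)=r_i(W(t))+O(\sqrt\eta).\label{conc}
\end{gather}
\end{lemma}
\begin{proof}
By Relation~\eqref{K}, the total variation of $U_{ij}$ on $[s,t]\cap\R_+$ is $O(1+t-s)$, which gives~\eqref{crude}. By Relation~\eqref{Lip1}, the same bound holds for $r_i(W(\cdot))$. Now $X_i(t)-x_i(W(t))$ is the sum of
\begin{gather*}
\frac1N\sum_j\int h(t{-}u)W_{ij}(u{-})\,M_j(\diff u)=O(N^{-1/2}),\\
\frac1N\sum_j\int h(t{-}u)\big[W_{ij}(u)r_j(W(u))-W_{ij}(t)r_j(W(t))\big]\diff u=O(\eps),
\end{gather*}
and $N^{-1}\sum_j\int h(t{-}u)W_{ij}(u)[\lambda_j(u)-r_j(W(u))]\diff u$, all integrals being over $u<t$. The finite number $\mathsf s=\sup_{i,t}\|X_i(t)-x_i(W(t))\|_{L^p}$ therefore satisfies $\mathsf s\le C_p\sqrt\eta+\rho\,\mathsf s$.
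\end{proof}

\subsection{Time Averages of Compensated Shot-Noise Processes}
\begin{lemma}\label{le:shot}
Let $\psi_k(v,u)$, $v>0$, $u\in\R$, be measurable in $v$ and predictable in $u$, with $\psi_k(v,u)=O(\omega_ke^{-cv})$ for a deterministic $\omega\in\R_+^N$ of Euclidean norm $\|\omega\|$. Let
\[
P(t)=\sum_k\int_{(-\infty,t)}\psi_k(t{-}u,u)\,M_k(\diff u),
\]
and let $t_0\in\R$ and $S\ge1$. The suprema below are over $t\in[t_0,t_0{+}S]$.
\begin{enumerate}
\item One has $P(t)=O(\|\omega\|)$ and $\sup_t\big|\int_{t_0}^tP(s)\diff s\big|=O(\sqrt S\|\omega\|)$.
\item Let $P'$ be associated in the same way to $\psi'$ and $\omega'$. If the bounds $|\psi_k|\le C\omega_ke^{-cv}$ and $|\psi'_k|\le C\omega'_ke^{-cv}$ hold surely, then
\begin{multline*}
\sup_t\bigg|\int_{t_0}^t\Big(P(s)P'(s)-\sum_kr_k(W(s))\int_0^\infty(\psi_k\psi_k')(v,s)\diff v\Big)\diff s\bigg|\\
=O\Big(\sqrt S\,\|\omega\|\|\omega'\|+S\sqrt\eta\sum_k\omega_k\omega_k'\Big).
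\end{multline*}
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $P(t)$ is Relation~\eqref{K}. By Fubini's theorem,
\[
\int_{t_0}^tP(s)\diff s=\int_0^\infty\Big(\sum_k\int_{t_0-v}^{t-v}\psi_k(v,u)\,M_k(\diff u)\Big)\diff v .
\]
For fixed $v$, the supremum of the integrand is $O(e^{-cv}\sqrt S\|\omega\|)$ by~\eqref{K}. This proves~(1).

For $u\le s$, let $P(s,u)$ be the integral defining $P(s)$, restricted to $(-\infty,u)$. It is $O(\|\omega\|)$ by~\eqref{K}. Two neurons never spike together, so the product formula in the variable $u$ gives
\[
P(s)P'(s)=\sum_k\int_0^\infty(\psi_k\psi_k')(v,s{-}v)\lambda_k(s{-}v)\diff v+\sum_k\int_{(-\infty,s)}\psi_k''(s{-}u,u)\,M_k(\diff u),
\]
where
\[
\psi_k''(v,u)=\psi_k(v,u)P'(u{+}v,u)+\psi'_k(v,u)P(u{+}v,u)+(\psi_k\psi_k')(v,u).
\]
This kernel is predictable in $u$ and is $O\big((\omega_k\|\omega'\|+\omega_k'\|\omega\|)e^{-cv}\big)$. By~(1), the second sum contributes $O(\sqrt S\|\omega\|\|\omega'\|)$ after integration in $s$.

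In the first sum, replacing $\lambda_k(s{-}v)$ by $r_k(W(s{-}v))$ costs $O(S\sqrt\eta\sum\omega_k\omega_k')$, by~\eqref{conc}. For fixed $v$, replacing then $s{-}v$ by $s$ only shifts the interval of integration by $v$. This costs at most $C\sum\omega_k\omega_k'\int ve^{-2cv}\diff v\le C\|\omega\|\|\omega'\|$.
\end{proof}

\subsection{Linear Response}
The balance condition improves Relation~\eqref{crude}. Set $L=\delta^{-2}$.
\begin{lemma}\label{le:incr}
For all $s\in\R$, $\sup_{s\le t\le s+L}|W_{ij}(t)-W_{ij}(s)|=O(\eps\sqrt L)$.
\end{lemma}
\begin{proof}
We may assume that $s\ge0$. By Relation~\eqref{Sk}, it is enough to show that the increments of $U_{ij}$ on $[s,s{+}L]$ are uniformly $O(\sqrt L)$. In~\eqref{U}, the terms with a factor $1/N$ give $O(L/N)$ and the martingale part gives $O(\sqrt L)$. There remains the integral of $Z_j^+\lambda_i+Z_i^-\lambda_j$.

Let $r=r(W(s))$. Since $\eps L\le\sqrt\eta$, Relations~\eqref{crude} and~\eqref{conc} give $\lambda_i(t)=r_i+O(\sqrt\eta)$ and $Z_i^\pm(t)=\pm Ar_i+\phi_i^\pm(t)+O(\sqrt\eta)$ for $t\in[s,s{+}L]$. The terms $\pm Ar_ir_j$ cancel, so that
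\[
Z_j^+\lambda_i+Z_i^-\lambda_j=r_i\phi_j^++r_j\phi_i^-+O(\sqrt\eta).
\]
We conclude with Lemma~\ref{le:shot}(1) and the inequality $L\sqrt\eta\le1$.
\end{proof}

Introduce the moving average $\hW(t)=L^{-1}\int_{t-L}^tW(s)\diff s$, and write $\hat r_i(t)$, $\hat g_i(t)$ and $\widehat Q(t)$ for $r_i$, $g_i$ and $Q$ evaluated at $\hW(t)$. These processes are adapted and locally Lipschitz. Lemma~\ref{le:incr} and Relation~\eqref{Lip1} give
\begin{equation}\label{smooth}
W_{ij}(t)-\hW_{ij}(t)=O(\eps/\delta),\qquad
\Big|\frac{\diff\hW_{ij}}{\diff t}\Big|+\Big|\frac{\diff\hat r_i}{\diff t}\Big|+\Big|\frac{\diff\hat g_i}{\diff t}\Big|=O(\eps\delta).
\end{equation}
As $\eps/\delta\le\sqrt\eta$, Relation~\eqref{conc} also holds with $\hW$ in place of $W$. In particular $y_i(t)=\lambda_i(t)-\hat r_i(t)$ is $O(\sqrt\eta)$. Its linear approximation is
\[
Y_i(t)=\sum_k\int_{(-\infty,t)}R_{ik}\big(t{-}u;\hW(u)\big)M_k(\diff u)=O(N^{-1/2}).
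\]

\begin{proposition}[Linear Response]\label{pr:lin}
The error $e_i(t)=y_i(t)-Y_i(t)$ is $O(\eta/\delta)$.
\end{proposition}
\begin{proof}
Taylor's formula gives $y_i(t)=\hat g_i(t)\big(X_i(t)-x_i(\hW(t))\big)+O(\eta)$. In~\eqref{X}, replacing $W_{ij}(u{-})$ by $\hW_{ij}(t)$ costs $O(\eps/\delta)$, by Relations~\eqref{P}, \eqref{crude} and~\eqref{smooth}. Also $(h*\hat r_j)(t)=\bar h\,\hat r_j(t)+O(\eps\delta)$. Hence
\begin{equation}\label{yeq}
y_i(t)=\sum_j\widehat Q_{ij}(t)\int_{(-\infty,t)}h(t{-}u)\big(M_j(\diff u)+y_j(u)\diff u\big)+O(\eta/\delta).
\end{equation}
On the other hand, the identity $R=hQ+h*(QR)$ gives
\begin{multline*}
Y_i(t)=\sum_j\int_{(-\infty,t)}h(t{-}u)\widehat Q_{ij}(u)M_j(\diff u)\\
+\sum_{j,k}\int_{-\infty}^th(t{-}s)\int_{(-\infty,s)}\widehat Q_{ij}(u)R_{jk}\big(s{-}u;\hW(u)\big)M_k(\diff u)\diff s.
\end{multline*}
One has $\sup_{t-n\le u\le t}|\widehat Q_{ij}(u)-\widehat Q_{ij}(t)|=O(n\eps\delta/N)$. By Relation~\eqref{P}, replacing $\widehat Q_{ij}(u)$ by $\widehat Q_{ij}(t)$ in both terms costs $O(\eps\delta)$. So $Y$ also satisfies~\eqref{yeq}. Subtracting, and using $|\widehat Q_{ij}|\le\ell/N$, we see that the finite number $\mathsf s=\sup_{i,t}\|e_i(t)\|_{L^p}$ satisfies $\mathsf s\le\rho\,\mathsf s+C_p\eta/\delta$.
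\end{proof}

\section{Proof of the Averaging Principle}\label{sec:proof}
Fix $t_0\ge0$ and set $S=T\cT$. For a process $G$ we write $\overline G(\tau)=G(t_0+\cT\tau)$. In this section, integrals in the original time run from $t_0$ to $t$, and suprema are over $t\in[t_0,t_0{+}S]$ or $\tau\in[0,T]$.

\subsection{A Closed Equation for the Weights}
A process $G$ on $(t_0,t_0{+}S]$ is called \emph{slow} if it is predictable, bounded by a constant and, for all $t$ and $n\ge1$,
\[
\sup\big\{|G(u)-G(t)|:\ \max(t_0,t{-}n)<u\le t\big\}=O(n\sqrt\eta).
\]
The processes $W_{ij}(t{-})$ and $r_i(W(t{-}))$ are slow by~\eqref{crude}, and so is a Lipschitz function of a bounded number of slow processes. By Relation~\eqref{P}, a slow process can be moved inside a shot-noise process:
\begin{equation}\label{freeze}
G(t)\phi_k^\pm(t)=\int_{(t_0,t)}\Phi_\pm(t{-}u)G(u)M_k(\diff u)+O\big(\sqrt\eta+e^{-c(t-t_0)}\big).
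\end{equation}
For $i\ne j$, define the martingale
\[
\xi_{ij}(\tau)=\eps\int_{t_0}^{t_0+\cT\tau}\frac{\phi_j^+(t)M_i(\diff t)+\phi_i^-(t)M_j(\diff t)}{\sigma_{ij}(W(t{-}))}.
\]

\begin{proposition}\label{pr:learn}
For $i\ne j$,
\[
\oW_{ij}=\Gamma_{ij}\Big(\oW_{ij}(0)+\alpha\int_0^\cdot b_{ij}\big(\oW_{ij},\oW_{ji};\oW\big)\diff\tau+\int_0^\cdot\sigma_{ij}\big(\oW(\tau{-})\big)\diff\xi_{ij}+\mathcal E_{ij}\Big),
\]
where
\[
\frac1{N^2}\sum_{i\ne j}\E\Big[\sup_\tau|\mathcal E_{ij}(\tau)|^2\Big]\le C\eta^{1/4}.
\]
\end{proposition}
\begin{proof}
We expand $\eps(U_{ij}(t)-U_{ij}(t_0))$. A term is \emph{negligible} if it satisfies the bound claimed for $\mathcal E_{ij}$. This is the case when its supremum is $O(\delta)$. Steps~1 to~4 deal with $\eps\int(Z_j^+\diff\cN_i+Z_i^-\diff\cN_j)$, and Step~5 with the other terms of~\eqref{U}.

\smallskip\noindent{\sc Step 1: Cancellation of the rates.}
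Let $\tN_i(\diff t)=\cN_i(\diff t)-\hat r_i(t)\diff t=M_i(\diff t)+y_i(t)\diff t$ and $\zeta_i^\pm=\phi_i^\pm+\Phi_\pm*y_i$. By~\eqref{smooth},
\[
Z_i^\pm(t)=\pm A\hat r_i(t)+\zeta_i^\pm(t)+O(\eps\delta).
\]
The remainder is predictable, so its contribution is $O(\eps^2\cT\delta)=O(\delta)$. In what is left, the terms $\pm A\hat r_i\hat r_j\diff t$ cancel:
\begin{multline*}
(A\hat r_j+\zeta_j^+)\diff\cN_i+(-A\hat r_i+\zeta_i^-)\diff\cN_j\\
=\zeta_j^+\diff\tN_i+\zeta_i^-\diff\tN_j+\hat r_i\big(\zeta_j^+\diff t-A\diff\tN_j\big)+\hat r_j\big(\zeta_i^-\diff t+A\diff\tN_i\big).
\end{multline*}
The process $\chi_i^\pm(t)=\int_{(-\infty,t]}\big(\int_{t-u}^\infty\Phi_\pm\big)\tN_i(\diff u)$ satisfies $\diff\chi_i^\pm=\pm A\diff\tN_i-\zeta_i^\pm\diff t$. The last two terms above are therefore $-\hat r_i\diff\chi_j^+-\hat r_j\diff\chi_i^-$.

By Relation~\eqref{P}, the supremum of $|\chi_i^\pm|$ on a unit interval is $O(1)$. Its supremum on $[t_0,t_0{+}S]$ is thus $O(S^{1/4})$. An integration by parts and~\eqref{smooth} give
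\[
\eps\sup_t\Big|\int\hat r_i\diff\chi_j^+\Big|=O\big(\eps\cT^{1/4}+\eps^2\cT\delta\big)=O(\delta),
\]
since $\cT\le\eps^{-2}$. The same holds for $\hat r_j\diff\chi_i^-$.

It remains to study $\eps\int(\zeta_j^+\diff\tN_i+\zeta_i^-\diff\tN_j)$. We treat the first term. The second one is obtained by exchanging $i$ with $j$ and $+$ with $-$. With $P_j=\phi_j^++\Phi_+*Y_j$,
\begin{multline}\label{split}
\zeta_j^+\diff\tN_i=\phi_j^+\diff M_i+Y_iP_j\diff t+e_i\phi_j^+\diff t\\
+(\Phi_+*y_j)\diff M_i+\big[e_i\,(\Phi_+*Y_j)+y_i\,(\Phi_+*e_j)\big]\diff t.
\end{multline}

\smallskip\noindent{\sc Step 2: The noise.}
The first term of~\eqref{split} and its counterpart give exactly $\int\sigma_{ij}\diff\xi_{ij}$. The second line of~\eqref{split} is negligible. Indeed, its martingale part contributes $O(\eps\sqrt{\eta\cT})=O(\sqrt\eps)$ by~\eqref{K}, and the other part contributes $O(\eps\cT\eta^{3/2}/\delta)=O(\delta^3)$ by Proposition~\ref{pr:lin}.

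\smallskip\noindent{\sc Step 3: The drift.}
Lemma~\ref{le:shot}(2) applies to $Y_i$ and $P_j$, whose kernels are
\[
R_{ik}\big(v;\hW(u)\big)\quad\text{and}\quad\Phi_+(v)\mathbf 1_{\{k=j\}}+\big(\Phi_+*R_{jk}(\cdot\,;\hW(u))\big)(v).
\]
One can take $\omega_k=1/N$ and $\omega_k'=\mathbf 1_{\{k=j\}}+1/N$. After multiplication by $\eps$, the error is
\[
O\big(\eps\sqrt{\cT/N}+\eps\cT\sqrt\eta/N\big)=O(\sqrt\eta),
\]
and replacing $r_k(W)$ by $\hat r_k$ has the same cost. Up to negligible terms, $Y_iP_j$ may thus be replaced by
\[
r_j\int\Phi_+R_{ij}+\sum_kr_k\iint\Phi_+(s{-}s')R_{ik}(s)R_{jk}(s')\diff s\diff s',
\]
evaluated at $\hW(t)$. By Relation~\eqref{FR}, the sum of this expression and its counterpart is $F_{ij}(\hW(t))/N$. By Lemma~\ref{le:static}, $|F(\hW(t))-F(W(t))|_2\le C|\hW(t)-W(t)|_2=O(\eps/\delta)$. Since $\eps\cT/N=\alpha$, we obtain $\alpha\int F_{ij}(\oW)\diff\tau$ up to a negligible term.

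\smallskip\noindent{\sc Step 4: The nonlinear remainder.}
A direct bound on $\eps\int e_i\phi_j^+\diff t$ only gives $O(1/\delta)$. We use instead the near orthogonality of the $\phi_j^+$, through a maximal variant of the Boas--Bellman form of Bessel's inequality.

Fix a realization and times $t_1,\ldots,t_N$. The linear map $e\mapsto(\int_{t_0}^{t_j}e\,\phi_j^+)_j$ sends $L^2([t_0,t_0{+}S])$ to $\R^N$. Its squared norm is the largest eigenvalue of the Gram matrix $(\int_{t_0}^{t_j\wedge t_k}\phi_j^+\phi_k^+)_{j,k}$, which is at most the Frobenius norm of this matrix. The times $t_j$ being arbitrary,
\[
\sum_j\sup_t\Big|\int e_i\phi_j^+\Big|^2\le\mathsf G\int_{t_0}^{t_0+S}e_i^2,\qquad\text{where}\quad\mathsf G^2=\sum_{j,k}\sup_t\Big|\int\phi_j^+\phi_k^+\Big|^2 .
\]
The diagonal terms of $\mathsf G^2$ are $O(S^2)$. For $j\ne k$, Lemma~\ref{le:shot}(2) applies with vectors $\omega$ and $\omega'$ of disjoint supports, and shows that the term $(j,k)$ is $O(S)$. Since $S\ge\eta^{-2}$,
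\[
\mathsf G/N=O\big(SN^{-1/2}+\sqrt S\big)=O(\cT\sqrt\eta).
\]
With Proposition~\ref{pr:lin} and the identity $\eps\cT\eta=1$, we get, for each $i$,
\[
\frac1N\sum_j\sup_t\Big|\eps\int e_i\phi_j^+\Big|^2=O\Big(\eps^2\cdot\cT\sqrt\eta\cdot\frac{\cT\eta^2}{\delta^2}\Big)=O(\delta^2).
\]
This term is therefore negligible, and so is its counterpart.

\smallskip\noindent{\sc Step 5: The terms of order $1/N$.}
Consider
\[
\frac\eps N\int\big(a_+(W_{ij}(t{-}))+f_+(W_{ij}(t{-}))Z_j^+(t)\big)\cN_i(\diff t).
\]
Its martingale part is $O(\eps\sqrt\cT/N)=O(1/N)$. In the compensator, replace $\lambda_i$ by $r_i(W)$ and $Z_j^+$ by $Ar_j(W)+\phi_j^+$. This costs $O(\sqrt\eta)$, because $\eps\cT/N\le1$. The coefficient $f_+(W_{ij})r_i(W)$ of $\phi_j^+$ is slow, so the corresponding term is $O(\sqrt\eta)$ by Relation~\eqref{freeze} and Lemma~\ref{le:shot}(1). What remains is $\alpha\int(a_+r_i+Af_+r_ir_j)\diff\tau$. The term in $\cN_j$ gives $\alpha\int(a_-r_j-Af_-r_ir_j)\diff\tau$ in the same way. With Step~3, this yields the drift~\eqref{b}.
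\end{proof}

\subsection{Convergence of the Noise}
\begin{lemma}\label{le:bracket}
One has $\E[\sup_\tau|\Delta\xi_{ij}(\tau)|^4]\le C\eps^2$ and, for a slow process $G$,
\[
\sup_\tau\Big|\int_0^\tau\overline G\diff\langle\xi_{ij},\xi_{kl}\rangle-(1-\alpha)\Sigma_{ij,kl}\int_0^\tau\overline G(\tau')\diff\tau'\Big|=O(\sqrt\eta).
\]
\end{lemma}
\begin{proof}
The expected sum of the fourth powers of the jumps is at most $C\eps^4\cT\le C\eps^2$.

The integral against the bracket has one term for each index $n$ in $\{i,j\}\cap\{k,l\}$. Let $n'$ and $n''$ be the other indices of the two pairs. The term is
\[
\eps^2\int\frac{G\,\lambda_n}{\sigma_{ij}(W)\sigma_{kl}(W)}\,\phi_{n'}^{\iota'}\,\phi_{n''}^{\iota''}\diff t,
\]
where the sign $\iota'$ is $+$ if $n=i$ and $-$ otherwise, and $\iota''$ is $+$ if $n=k$ and $-$ otherwise. Replace $\lambda_n$ by $r_n(W)$, and move the slow factor inside $\phi_{n'}^{\iota'}$ by Relation~\eqref{freeze}. Then apply Lemma~\ref{le:shot}(2). Since $\eps^2\cT\le1$, the total error is $O(\sqrt\eta)$.

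The main term vanishes if $n'\ne n''$. If $n'=n''$, then $\sigma_{ij}\sigma_{kl}=r_nr_{n'}$, and the main term is $\big(\int_0^\infty\Phi_{\iota'}\Phi_{\iota''}\big)\,\eps^2\int G\diff t$. Summing over $n$ gives the coefficient $\int(\Phi_+^2+\Phi_-^2)$ for $(k,l)=(i,j)$, and $2\int\Phi_+\Phi_-$ for $(k,l)=(j,i)$.
\end{proof}

We use the following uniform version of the martingale central limit theorem.
\begin{lemma}\label{le:clt}
Given a dimension, a constant $C$ and $a>0$, there is $a'>0$ with the following property. Let $\mathsf M$ be a square integrable martingale on $[0,T]$, and $\mathsf M^\circ$ a continuous Gaussian martingale with a deterministic $C$-Lipschitz bracket, both starting from $0$. If
\[
\E\Big[\sup_\tau|\langle\mathsf M\rangle-\langle\mathsf M^\circ\rangle|\Big]+\E\Big[\sup_\tau|\Delta\mathsf M|^2\Big]\le a',
\]
then $d_T(\mathsf M,\mathsf M^\circ)\le a$.
\end{lemma}
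\begin{proof}
Otherwise there is a sequence of counterexamples with $a'\to0$. By Ascoli's theorem we may assume that the deterministic brackets converge uniformly. Theorem~7.1.4 of~\cite{EK} states that martingales converge in law to a continuous Gaussian martingale if their brackets converge in probability to a continuous deterministic function, their largest jump tends to $0$ in $L^2$, and that of their brackets tends to $0$ in $L^1$. Both sequences thus have the same continuous limit. By Skorokhod's representation theorem they converge to it for $d_T$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
In the first statement, take $t_0=0$ and let $\mathcal G$ be the trivial $\sigma$-field. In the second one, let $\mathcal G=\cF_{t_0}$. In both cases $m$ is $\mathcal G$-measurable and the initial pairs are independent given $\mathcal G$. Below, $o(1)$ denotes a quantity bounded by a function with the properties required of $\varpi$.

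We adapt Sznitman's coupling~\cite{Sz}, driving the asymptotic equations with the martingales of the network. With the maps $\mathcal S_{ij}^m$ of the proof of Proposition~\ref{pr:V}, set $\widetilde V_{ii}=0$ and
\[
\tilde\xi_{ij}=\int_0^\cdot\sigma_{ij}(m)\diff\xi_{ij},\qquad
\big(\widetilde V_{ij},\widetilde V_{ji}\big)=\mathcal S_{ij}^m\big((\oW_{ij}(0),\oW_{ji}(0)),(\tilde\xi_{ij},\tilde\xi_{ji})\big).
\]
Since $m$ is $1/2$-H\"older and $\cT\ge\eta^{-2}$, the process $t\mapsto r_i(m((t{-}t_0)/\cT))$ is slow.

\smallskip\noindent{\sc Step 1: Finite families.}
Let $I$ have at most $\max(k,4)$ elements. By Lemma~\ref{le:bracket}, the bracket of $\tilde\xi_I$ is uniformly within $O(\sqrt\eta)$ of the bracket of the noise terms of~\eqref{V}, and the jumps of $\tilde\xi_I$ are small. By Markov's inequality, Lemma~\ref{le:clt} applies conditionally on $\cF_{t_0}$, outside an event of probability $o(1)$. The initial weights are $\cF_{t_0}$-measurable, the Gaussian law depends only on $m$, and the maps $\mathcal S^m_{ij}$ are Lipschitz. Hence, for the laws given $\mathcal G$, and uniformly in $I$,
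\begin{equation}\label{finite}
\E\big[d_T(\widetilde V_I,V_I)\big]=o(1).
\end{equation}

\smallskip\noindent{\sc Step 2: Operator norm.}
As in the theory of quasi-random graphs, we count cycles of length four. For $w=\widetilde V(\tau)-m(\tau)$,
\[
|w|_\op^4\le\frac{\operatorname{tr}\big((ww^\top)^2\big)}{N^4}=\frac1{N^4}\sum_{i,j,i',j'}w_{ij}\,w_{i'j}\,w_{i'j'}\,w_{ij'}.
\]
The terms with a repeated index contribute at most $C/N$. Each other term involves four distinct pairs, so its conditional expectation would vanish if $\widetilde V$ were replaced by $V$. It is a bounded Lipschitz function of the weights, and Relation~\eqref{finite} gives
\begin{equation}\label{opn}
\sup_\tau\E\big|\widetilde V(\tau)-m(\tau)\big|_\op^4=o(1).
\end{equation}

\smallskip\noindent{\sc Step 3: Gr\"onwall's inequality.}
Let
\[
\mathcal D(\tau)=\frac1{N^2}\sum_{i\ne j}\E\Big[\sup_{[0,\tau]}\big|\oW_{ij}-\widetilde V_{ij}\big|^2\Big].
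\]
Since $|\cdot|_\op\le|\cdot|_2$, Relation~\eqref{opn} gives
\begin{equation}\label{opD}
\E\big|\oW(\tau)-m(\tau)\big|_\op^2\le2\mathcal D(\tau)+o(1).
\end{equation}
Compare the equation of Proposition~\ref{pr:learn} with the one defining $\widetilde V$. For the drifts, Relation~\eqref{Lip2} gives
\[
\frac1{N^2}\sum_{i\ne j}\big|b_{ij}(\oW_{ij},\oW_{ji};\oW)-b_{ij}(\widetilde V_{ij},\widetilde V_{ji};m)\big|^2\le C|\oW-\widetilde V|_2^2+C|\oW-m|_\op^2 .
\]
The noise terms differ by $\int\psi_{ij}\diff\xi_{ij}$, where $\psi_{ij}(\tau)=\sigma_{ij}(\oW(\tau{-}))-\sigma_{ij}(m(\tau))$. In the original time, $\psi_{ij}^2$ is slow. By Doob's inequality and Lemma~\ref{le:bracket},
\[
\E\Big[\sup_{[0,\tau]}\Big|\int_0^\cdot\psi_{ij}\diff\xi_{ij}\Big|^2\Big]\le C\int_0^\tau\E[\psi_{ij}^2]+C\sqrt\eta,
\]
and $N^{-2}\sum\psi_{ij}^2\le C|\oW-m|_\op^2$ at almost every time. With Relations~\eqref{Sk} and~\eqref{opD}, we get $\mathcal D(\tau)\le C\int_0^\tau\mathcal D+o(1)$, so that $\mathcal D(T)=o(1)$.

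Relation~\eqref{opD} now bounds the first term of~\eqref{main}. The average over $I$ of $\E[d_T(\oW_I,\widetilde V_I)]$ is at most $Ck\,\mathcal D(T)^{1/2}$. Together with~\eqref{finite}, this bounds the second term. \qed

\section{Equilibrium of the Synaptic Weights}\label{sec:equi}
A solution of~\eqref{V} is \emph{stationary} if the law of each pair does not depend on time.

\begin{theorem}[Equilibrium]\label{th:equi}
Under Assumptions~A, there are constants $\theta_0$, $C$, $c$ and a function $\varpi$ with $\varpi(0{+})=0$ such that the following holds when $\eps N\ge\theta_0$. The system~\eqref{V} has a unique stationary solution, with laws $\Pi_{ij}$ and mean matrix $m^*$. For any law of $W(0)$ and all $\tau\ge0$,
\[
\E\big|W(\cT\tau)-m^*\big|_\op+\frac1{N^2}\sum_{i<j}d\big((W_{ij},W_{ji})(\cT\tau),\Pi_{ij}\big)\le Ce^{-c\tau}+\varpi(\eta).
\]
\end{theorem}
\begin{proof}
For a continuous $\psi$ with $\psi(0)=0$, the paths $\Gamma_{ij}(v+\psi)$ and $\Gamma_{ij}(v'+\psi)$ are ordered and their distance is nonincreasing. They have merged by time $s$ if $|\psi(s)|\ge2$. Indeed, if $\psi(s)\ge2$ for instance, the lower path has visited the top of $K_{ij}$.

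Choose a constant $s$ such that a centered Gaussian variable with variance at least $c_\beta^2\|\Phi\|_2^2\,s/2$ exceeds $3$ in absolute value with probability at least $3/4$. Choose $\theta_0\ge1$ such that $\alpha s\sup|b_{ij}|\le1$ for $\theta\ge\theta_0$. Then, on any time interval of length $s$, the path driving a weight merges all initial points on an event which is independent of the past and has probability at least $3/4$.

Let $V$ and $V'$ be two families of reflected processes with the same noise terms, of the form appearing in~\eqref{V}, the drift of $V$ being bounded by $\alpha\sup|b_{ij}|$. Set $\Delta(\tau)^2=\E|V(\tau)-V'(\tau)|_2^2$, and assume that the difference of the drifts, in the same norm, is at most $C\alpha\Delta(\tau)$. The previous remark and Relation~\eqref{Sk} give, for $\tau\le\tau'\le\tau+s$,
\[
\Delta(\tau')\le\Delta(\tau)+C\alpha\int_\tau^{\tau'}\Delta,\qquad\Delta(\tau{+}s)\le\frac12\Delta(\tau)+C\alpha\int_\tau^{\tau+s}\Delta .
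\]
After increasing $\theta_0$, we get $\Delta(\tau{+}s)\le\frac34\Delta(\tau)$, and so
\begin{equation}\label{contr}
\Delta(\tau)\le Ce^{-c\tau}.
\end{equation}

\smallskip\noindent{\sc Existence.}
Replace $m$ by a constant matrix $w$ in the first line of~\eqref{V}. Each pair is then a Feller process on a compact set. By~\eqref{contr}, it has exactly one invariant law. By uniqueness and the continuity of solutions in their coefficients, this law is continuous in $w$. Brouwer's theorem, applied to the map sending $w$ to the matrix of invariant means, gives a stationary solution.

\smallskip\noindent{\sc Convergence.}
Let $(V,m)$ be any solution of~\eqref{V}. Its noise terms differ from those of the stationary solution, and we correct this by a time change. Let $V'$ start with the laws $\Pi_{ij}$, have the noise terms of $V$, and have the drift
\[
\alpha\,\frac{\sigma_{ij}(m(\tau))^2}{\sigma_{ij}(m^*)^2}\,b_{ij}(V'_{ij},V'_{ji};m^*).
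\]
The ratio is deterministic and symmetric in $i$ and $j$. Each pair of $V'$ is thus a deterministic time change of a stationary process, and has law $\Pi_{ij}$ at all times. In particular $|m(\tau)-m^*|_\op\le\Delta(\tau)$. By Relation~\eqref{Lip2}, the drifts differ by at most $C\alpha\Delta(\tau)$, and~\eqref{contr} holds. This also proves uniqueness.

\smallskip\noindent{\sc The network.}
Fix $T$ and apply the second statement of Theorem~\ref{th:main} with $k=2$ and $t_0=\cT(\tau{-}T)^+$. With~\eqref{contr}, the quantity to be estimated is at most $Ce^{-c\tau}+Ce^{-cT}+\varpi_T(\eta)$, where $\varpi_T$ is the function of that theorem and $C$ does not depend on $T$. Take $\varpi(\eta)=\inf_T\big(Ce^{-cT}+\varpi_T(\eta)\big)$.
\end{proof}

\section{Antisymmetric Pair-Based Rules}\label{sec:anti}
We return to the model~\eqref{simple}, for which the asymptotic system is explicit. It shows in particular that the restriction on $\theta$ in Theorem~\ref{th:equi} cannot be removed.

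\medskip\noindent{\bf Assumptions L}
\begin{enumerate}
\item $h(t)=e^{-t}$, and $\beta_i(x)=\nu+2\mu x$ for $x\ge0$, with $\nu>0$ and $0<\mu<1/2$.
\item $\Phi(t)=\operatorname{sgn}(t)e^{-\gamma|t|}$ with $\gamma>0$, and $a_\pm=f_\pm=0$.
\item $N$ is even, $K_{ij}=[0,1]$ for $i\ne j$, and $m_{ii}=1/2$.
\end{enumerate}
Potentials are nonnegative, and $\beta_i$ is extended to $\R_-$ so that Assumptions~A hold with $\ell=2\mu$.

\subsection{Two-Layer States}
Split the neurons into two halves $I_1$ and $I_2$. A law for the weights is a \emph{two-layer state} if
\begin{itemize}
\item $V_{ij}+V_{ji}=1$ for all $i\ne j$;
\item $V_{ij}-1/2$ has a symmetric law when $i$ and $j$ are in the same half;
\item for $i\in I_2$ and $j\in I_1$, the variables $V_{ij}-1/2$ have a common law.
\end{itemize}
We denote by $Y$ a variable with this last law and set $u=\E[Y]$. The number $u\in[-1/2,1/2]$ measures the feedforward bias from $I_1$ to $I_2$. With $z=\mu u$, define
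\[
\Lambda(u)=\frac{4\mu\gamma\,(1-\mu+z^2)}{\theta\nu(1+\gamma)(1-z^2)},\qquad
J(u)=\frac{(1-\gamma)\big((1+\gamma)\mu-z^2\big)}{2\big((1+\gamma)(1+\gamma-\mu)+z^2\big)}.
\]
Both functions are even, and $J$ has the sign of $1-\gamma$.

\begin{proposition}\label{pr:layer}
Under Assumptions~L, two-layer states are preserved by~\eqref{V}. After a deterministic time change, whose speed is bounded above and below and does not depend on $N$ for fixed $\theta$, the process $Y$ solves
\begin{equation}\label{Y}
\diff Y=\Lambda(u)\big(Y+uJ(u)\big)\diff s+\diff B,\qquad u(s)=\E[Y(s)],
\end{equation}
with reflection in $[-1/2,1/2]$, where $B$ is a standard Brownian motion.
\end{proposition}
The calculation is given in Appendix~\ref{app}. For $q\in\R$, let $\pi_q$ be the law on $[-1/2,1/2]$ with density proportional to $\exp(\Lambda(0)y^2+2qy)$, and set
\[
\Xi(\theta)=2J(0)\Lambda(0)\int y^2\pi_0(\diff y)=\frac{\mu(1-\gamma)}{1+\gamma-\mu}\,\Lambda(0)\int y^2\pi_0(\diff y).
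\]
The second moment of $\pi_0$ increases with $\Lambda(0)$, which is proportional to $1/\theta$. If $\gamma<1$, the function $\Xi$ therefore decreases continuously from $+\infty$ to $0$. We define $\theta_c$ by $\Xi(\theta_c)=1$.

\begin{theorem}[Phase Transition]\label{th:phase}
Under Assumptions~L, for every $\theta>0$ the system~\eqref{V} has a \emph{homogeneous} stationary solution, in which $V_{ji}=1-V_{ij}$ and every weight has the bimodal density proportional to
\begin{equation}\label{bimodal}
\exp\bigg(\frac{4\mu(1-\mu)\gamma}{\theta\nu(1+\gamma)}\Big(v-\frac12\Big)^2\bigg),\qquad0\le v\le1.
\end{equation}
\begin{enumerate}
\item If $\gamma\ge1$, it is the only stationary two-layer state.
\item If $\gamma<1$ and $\theta>\theta_c$, a small bias is erased. For a two-layer solution with $Y(0)\sim\pi_q$ and $q>0$ small enough, $u(\tau)\to0$ as $\tau\to\infty$.
\item If $\gamma<1$ and $\theta<\theta_c$, a small bias is amplified. There is $u_0>0$ such that, for every small enough $q>0$, a two-layer solution with $Y(0)\sim\pi_q$ satisfies $u(\tau)=u_0$ at some time $\tau$. Moreover there is a stationary two-layer state with bias $u_\theta>0$, which can be chosen so that $u_\theta\to1/2$ as $\theta\to0$.
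\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Psi(u)$ be the mean of the density proportional to $\exp\big(\Lambda(u)(y^2+2uJ(u)y)\big)$ on $[-1/2,1/2]$. For a given $u$, a weight inside one half has a unique invariant law, which is symmetric; see Appendix~\ref{app}. Stationary two-layer states therefore correspond to the solutions of $\Psi(u)=u$. The solution $u=0$ gives~\eqref{bimodal}. Since $\Psi(u)$ has the sign of $uJ(u)$, there is no other solution when $\gamma\ge1$.

Assume now that $\gamma<1$. One has $\Psi'(0)=\Xi(\theta)$ and $\Psi(1/2)<1/2$, so there is a positive solution when $\theta<\theta_c$. For fixed $u_1\in(0,1/2)$, $\Psi(u_1)$ tends to $1/2$ as $\theta\to0$, and there is then a solution in $(u_1,1/2)$.

For the dynamics, let $\varphi(q)$ be the mean of $\pi_q$. This function is odd and increasing, and $\Xi(\theta)=\Lambda(0)J(0)\varphi'(0)$. The reflected diffusion with drift $\Lambda(0)y+q$ is ergodic with invariant law $\pi_q$. The drift of~\eqref{Y} differs from $\Lambda(0)y+\Lambda(0)J(0)u$ by at most a multiple of $u^2$. We use the comparison theorem for one-dimensional reflected diffusions driven by the same Brownian motion.

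Let $\theta<\theta_c$. Choose $k<\Lambda(0)J(0)$ with $k\varphi'(0)>1$. Then choose $u_0>0$ such that the drift is at least $\Lambda(0)y+ku$ for $0\le u\le u_0$, and
\[
k\varphi(q)>q\quad\text{for }0<q\le ku_0 .
\]
Take $q\in(0,ku_0]$ with $\varphi(q)<u_0$, and suppose that $u(s)<u_0$ for all $s$. As long as $ku(s)>q$, comparison with the stationary diffusion of law $\pi_q$ gives $ku(s)\ge k\varphi(q)>q$. By continuity this holds for all $s$, so that $\underline u=\liminf u(s)$ belongs to $(0,u_0]$. For $u'<\underline u$, the drift is eventually at least $\Lambda(0)y+ku'$, and ergodicity gives $\underline u\ge\varphi(ku')$. Hence $k\underline u\ge k\varphi(k\underline u)$, which is a contradiction.

Let $\theta>\theta_c$. Choose $k>\Lambda(0)J(0)$ with $k\varphi'(0)<1$. Then choose $u_0>0$ such that the drift is within $k|u|$ of $\Lambda(0)y$ for $|u|\le u_0$, and $k\varphi(q)<q$ for $0<q\le ku_0$. For such a $q$, as long as $k|u(s)|<q$, the process $Y$ lies between stationary diffusions of laws $\pi_{-q}$ and $\pi_q$, so that $k|u(s)|\le k\varphi(q)<q$. This again holds for all $s$. By ergodicity, $\bar u=\limsup|u(s)|$ satisfies $k\bar u\le k\varphi(k\bar u)$, which forces $\bar u=0$.
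\end{proof}

These statements carry over to the spiking network. Take $\eps=\theta/N$ and independent initial pairs in a two-layer state. By Theorem~\ref{th:main}, the average weight from $I_1$ to $I_2$ at time $\cT\tau$ converges in probability to $1/2+u(\tau)$. If $\gamma<1$ and $\theta<\theta_c$, a large network thus turns an arbitrarily small bias into a bias of fixed size. If $\theta\ge\theta_0$, Theorem~\ref{th:equi} shows that the law of a typical weight approaches~\eqref{bimodal} from any initial condition.

The stability in~(2) is proved only for these two-layer perturbations. We do not determine the global attractor for $\theta<\theta_0$.

\subsection{Comparison with the Approximations of Physics}
\begin{enumerate}
\item {\sc Slow Learning.}\\
For $\alpha=1$, a deterministic initial matrix and a zero diagonal, one has $V=m$. The system~\eqref{V} is then the equation $\dot w_{ij}=b_{ij}(w_{ij},w_{ji};w)$, reflected at the bounds, with the STDP drift of~\cite{OLD,RB}. The estimate in the proof of Proposition~\ref{pr:V} also gives continuity in $\alpha$, uniformly in $N$. Theorem~\ref{th:main} therefore justifies this equation when $\eps N\to0$. A small learning rate alone is not enough, since the noise of~\eqref{V} persists when $\eps N$ does not vanish.
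\item {\sc Fokker--Planck Equations.}\\
Consider a layer of output neurons fed only by a layer of Poisson inputs of comparable size, with weights in $[0,1]$, $a_\pm=f_+=0$ and a constant $f_-$. For an input $j$ and an output $i$, one has $H_{ij}=0$ and $V_{ji}=0$. In a stationary solution, the density of $V_{ij}$ is proportional to
\[
\exp\bigg(\frac{\kappa_{1,0}\,g_i\,v^2-2Af_-\,r_i\,v}{\theta\,\|\Phi\|_2^2\,r_i}\bigg).
\]
It is bimodal when $0<Af_-r_i<\kappa_{1,0}g_i$. This is the synaptic competition of~\cite{SMA}, with a density of the type proposed in~\cite{RLS,CF}.
\item {\sc Recurrent Structure.}\\
The competition between reciprocal synapses is described by the pairwise analysis of~\cite{BA}, which keeps only the first two terms of~\eqref{b}. The formation of feedforward structures has been observed in simulations of related models~\cite{TKM,RB}. Theorem~\ref{th:phase} takes all paths into account. It gives an exact condition on the STDP curve, $\gamma<1$, and an exact critical learning rate, $\theta_c/N$.
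\end{enumerate}

\appendix
\section{Computation of the Two-Layer Drift}\label{app}
We prove Proposition~\ref{pr:layer}. Set $\bar\gamma=1+\gamma$. Since $\Phi$ is odd, $\kappa_{1,0}=-\kappa_{0,1}=1/\bar\gamma$, the matrices $F$ and $H$ are antisymmetric, and $B_{ji}=-B_{ij}$, with variance $\|\Phi\|_2^2=1/\gamma$ per unit of time. The paths driving $V_{ij}$ and $V_{ji}$ have opposite increments, so the relation $V_{ij}+V_{ji}=1$ is preserved.

Let $m$ be the mean matrix of a two-layer state. Consider the orthonormal vectors $\mathsf e_0=N^{-1/2}\mathbf 1$ and $\mathsf e_1=N^{-1/2}(\mathbf 1_{I_2}-\mathbf 1_{I_1})$. Then
\[
Q=2\mu m/N=\mu\,\mathsf e_0\mathsf e_0^\top+z\,(\mathsf e_1\mathsf e_0^\top-\mathsf e_0\mathsf e_1^\top).
\]
Set $\mathsf d=1-\mu+z^2$ and $\bar r=\nu/\mathsf d$. The solution of $r=\nu\mathbf 1+Qr$ equals $\bar r(1-z)$ on $I_1$ and $\bar r(1+z)$ on $I_2$.

The response kernel is $R(t)=Qe^{-t(1-Q)}$. Relation~\eqref{FR} gives $F=N(E-E^\top)$, with
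\[
E=Q(\bar\gamma-Q)^{-1}\big(D+\Theta Q^\top\big),\qquad\Theta=\int_0^\infty e^{-t(1-Q)}De^{-t(1-Q)^\top}\diff t.
\]
The matrix $\Theta$ is the unique solution of $(1-Q)\Theta+\Theta(1-Q)^\top=D$. The plane spanned by $\mathsf e_0$ and $\mathsf e_1$ and its orthogonal complement are invariant under $Q$, $Q^\top$ and $D$, and $E$ vanishes on the complement. In the basis $(\mathsf e_0,\mathsf e_1)$,
\[
Q=\begin{pmatrix}\mu&-z\\z&0\end{pmatrix},\qquad
D=\bar r\begin{pmatrix}1&z\\z&1\end{pmatrix},\qquad
\Theta=\frac{\bar r}{2\mathsf d}\begin{pmatrix}1&z\\z&\mathsf d+z^2\end{pmatrix}.
\]
With $\mathsf d'=\bar\gamma(\bar\gamma-\mu)+z^2$, this gives
\[
Q(\bar\gamma-Q)^{-1}=\frac1{\mathsf d'}\begin{pmatrix}\bar\gamma\mu-z^2&-\bar\gamma z\\\bar\gamma z&-z^2\end{pmatrix},\qquad
D+\Theta Q^\top=\frac{\bar r}{2\mathsf d}\begin{pmatrix}1+\mathsf d&z(1+2\mathsf d)\\z&2\mathsf d+z^2\end{pmatrix},
\]
and therefore
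\[
E-E^\top=\frac{\bar rz\big(\bar\gamma(2-\mu)+z^2\big)}{\mathsf d'}\,\big(\mathsf e_1\mathsf e_0^\top-\mathsf e_0\mathsf e_1^\top\big).
\]
So $F_{ij}(m)=0$ inside each half, and $F_{ij}(m)=2\bar rz(\bar\gamma(2-\mu)+z^2)/\mathsf d'$ for $i\in I_2$, $j\in I_1$. By Relation~\eqref{b},
\[
b_{ij}(v,1{-}v;m)=F_{ij}(m)+\frac{2\mu}{\bar\gamma}(r_i+r_j)(v-m_{ij}).
\]

Inside each half this drift is odd in $v-1/2$. Symmetric laws are therefore preserved, and the invariant law for a constant $m$ is symmetric. For $u=0$, the coefficients are the same inside and between the halves. The iteration in the proof of Proposition~\ref{pr:V} thus stays among two-layer states, and so does its limit.

For $i\in I_2$ and $j\in I_1$, the drift of $Y=V_{ij}-1/2$ is
\[
\alpha\,\frac{4\mu\bar r}{\bar\gamma}\bigg(Y+u\Big(\frac{\bar\gamma(\bar\gamma(2-\mu)+z^2)}{2\mathsf d'}-1\Big)\bigg)=\alpha\,\frac{4\mu\bar r}{\bar\gamma}\big(Y+uJ(u)\big),
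\]
and its variance per unit of time is $(1-\alpha)\bar r^2(1-z^2)/\gamma$. Taking the integral of this variance as the new time, and using $\alpha/(1-\alpha)=1/\theta$, we obtain Relation~\eqref{Y}. \qed

\end{document}
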